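\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\hs}{\hat\sigma}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Elastic approximation and partial regularity]{Elastic approximation and partial regularity for quasistatic perfect plasticity}
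\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B65, 74C05, 74G40}
\keywords{Prandtl--Reuss plasticity, elastic zone, bounded deformation, partial regularity}

\begin{abstract}
We prove a partial regularity theorem for the Prandtl--Reuss model of perfect plasticity. If the initial stress is continuous and the load is bounded in $L^q$, $q>n$, then the set of points whose stress has not yet reached the yield surface is open up to a null set. No plastic strain, diffuse or concentrated, is produced in this open set, and the stress is continuous there. The result holds in every dimension and for every convex yield set with bounded deviators, including those of von Mises and Tresca. When the stress has square integrable derivatives, the exceptional set has zero $(n-1)$-dimensional measure. We also show that, in contrast with the static Hencky model, the elastic zone can fail to be open after unloading.
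\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper deals with the partial regularity of quasistatic evolutions in perfect plasticity. Here partial regularity means that the part of the body which has never yielded, a priori just a measurable set, is open up to a negligible set, and that the solution is regular there. Let $\Omega\subset\R^n$ be open, $n\ge2$, let $T>0$, and let $\Sy$ be the space of symmetric $n\times n$ matrices. The displacement $u$, the stress $\sigma$ and the plastic strain $p$ solve the Prandtl--Reuss system
\begin{equation}\label{P}
Eu=\A\sigma+p,\qquad -\dive\sigma=f,\qquad \sigma\in K,\qquad \dot p\in N_K(\sigma)\qquad\text{in }[0,T]\times\Omega,
\end{equation}
where $Eu$ is the symmetric gradient, $\A$ is the elastic compliance, and $N_K$ is the normal cone to the convex yield set $K\subset\Sy$. Writing $\xi_D$ for the trace-free part of $\xi$, the model cases are the sets of von Mises and Tresca,
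\[
K=\{\xi:|\xi_D|\le1\}\qquad\text{and}\qquad K=\{\xi:\lambda_{\max}(\xi)-\lambda_{\min}(\xi)\le1\}.
\]
In mechanics one divides the body into a plastic zone and an elastic zone, and solves the equations of linear elasticity in the latter. For weak solutions this needs a justification. The plastic strain is only a measure, it acts on the stress through a singular integral, and there is no maximum principle. One has to rule out that small plastic inclusions are dense in the elastic zone.

\smallskip

\noindent
For the static Hencky model the matter was settled by Seregin \cite{Ser} (see also \cite[Chapter 2]{FS}). For the von Mises set there is an open set in which the stress is H\"older continuous and lies in the interior of $K$, while $\sigma\in\partial K$ almost everywhere in its complement. Related theorems for convex functionals with linear growth are due to Anzellotti and Giaquinta \cite{AG} and to Gmeineder \cite{Gm}.

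\smallskip

\noindent
Existence for the evolution problem \eqref{P} goes back to Johnson \cite{J} and Suquet \cite{Su}. The variational theory was developed by Dal Maso, DeSimone and Mora \cite{DDM} and by Francfort and Giacomini \cite{FG}. The known regularity results are Sobolev estimates. For the von Mises set and regular data, Bensoussan and Frehse \cite{BF} and Demyanov \cite{Dem} proved that
\begin{equation}\label{H1}
\sigma\in L^\infty(0,T;H^1_{loc}(\Omega,\Sy)).
\end{equation}
This was extended to the planar Drucker--Prager model by Babadjian and Mora \cite{BM}, and to a class of general yield criteria by Babadjian, Giacomini and Mora \cite{BGM}. For models with hardening we refer to \cite{BFS}. Since $n\ge2$, property \eqref{H1} does not imply that the elastic zone has an interior point. Nor is it enough to apply the static theory to the time-incremental problems, because it gives no control on the resulting open sets as the time step vanishes. We know of no earlier partial regularity theorem for \eqref{P}.

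\smallskip

\noindent
Our aim is to determine what remains of Seregin's theorem for evolutions. We work under the following conditions.

\begin{assumption}\label{ass}
The linear map $\A:\Sy\to\Sy$ is symmetric and positive definite, and $\CC=\A^{-1}$. The set $K\subsetneq\Sy$ is closed and convex, and $0\in\inte K$.
\end{assumption}

\noindent
We also suppose that there is $q>n$ such that, for every ball $B\Subset\Omega$,
\begin{itemize}
\item[$(a_1)$] $\sup_{0\le t\le T}\|f(t)\|_{L^q(B)}<\infty$;
\item[$(a_2)$] $\sup_{0\le t\le T}\|\sigma(t)\|_{L^{2q-2}(B)}<\infty$.
\end{itemize}
We say that $K$ has \emph{bounded deviators} if $\sup_{\xi\in K}|\xi_D|<\infty$, as in both model cases. Then $(a_2)$ follows from $(a_1)$, see Lemma \ref{pressure}. For arbitrary $K$ and $n\le3$, it follows from \eqref{H1} after $q$ is replaced by $\min\{q,4\}$. No isotropy, smoothness or strict convexity is required.

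\smallskip

\noindent
Let $H(\zeta)=\sup_{\xi\in K}\xi:\zeta$. A triple $(u,\sigma,p)$ is a \emph{weak solution} of \eqref{P} if it is absolutely continuous from $[0,T]$ into $BD(B)\times L^2(B,\Sy)\times\mathcal M(B,\Sy)$ for every ball $B\Subset\Omega$, if the first three relations in \eqref{P} hold for every $t$, and if for a.e.\ $t$
\begin{equation}\label{flow}
\int_\Omega\phi\,dH(\dot p)=\int_\Omega\big(\phi\,f\cdot\dot u-\phi\,\sigma:\A\dot\sigma-\sigma:(\dot u\odot D\phi)\big)\,dx
\quad\text{for all }\phi\in C^1_c(\Omega),\ \phi\ge0.
\end{equation}
The right-hand side is the Kohn--Temam pairing of $\sigma$ and $\dot p$ \cite{KT}, and \eqref{flow} is the usual weak form of the flow rule. The evolutions of \cite{DDM} satisfy these conditions, see \cite[Sections 5 and 6]{DDM}. Boundary conditions play no role in our results.

\smallskip

\noindent
For a.e.\ $x$ the function $s\mapsto\sigma(s,x)$ is absolutely continuous. The zone that has not yielded by time $t$ is therefore defined, up to a null set, by
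\[
\mathcal E_t=\{x\in\Omega:\ \sigma(s,x)\in\inte K\text{ for all }s\in[0,t]\}.
\]
We put $\hs(s)=\sigma(s)-\sigma(0)$ and write $(\cdot)_{x,\rho}$ for the mean value over $B_\rho(x)$. Our main result is the following.

\begin{thm}\label{main}
Let $(u,\sigma,p)$ be a weak solution of \eqref{P} under Assumption \ref{ass} and $(a_1)$--$(a_2)$, and let $\sigma(0)$ be continuous. Then for every $t\in(0,T]$ there is an open set $\Omega_t\subseteq\Omega$ with $|\Omega_t\,\triangle\,\mathcal E_t|=0$ such that $p(s)=p(0)$ in $\Omega_t$ for all $s\le t$,
\[
\sigma\in C^0([0,t]\times\Omega_t,\inte K)\qquad\text{and}\qquad u-u(0)\in L^\infty\big(0,t;W^{2,q}_{loc}(\Omega_t,\R^n)\big).
\]
The set $\{(t,x):x\in\Omega_t\}$ is relatively open in $(0,T]\times\Omega$. Moreover $\Omega\setminus\Omega_t\subseteq\Sigma\cup\mathcal Y_t$, where
\begin{align*}
\Sigma&=\Big\{x\in\Omega:\ \limsup_{\rho\to0}\ \sup_{0\le s\le T}\fint_{B_\rho(x)}|\hs(s)-(\hs(s))_{x,\rho}|^q\,dy>0\Big\},\\
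\mathcal Y_t&=\Big\{x\in\Omega:\ \liminf_{\rho\to0}\ \min_{0\le s\le t}\dist\big((\sigma(s))_{x,\rho},\partial K\big)=0\Big\}.
\end{align*}
We have $|\Sigma|=0$. If $K$ has bounded deviators and \eqref{H1} holds, then $\mathcal H^{n-1}(\Sigma)=0$.
\end{thm}

\noindent
In $\Omega_t$ the map $u(s)-u(0)$ solves the linear system of elasticity with force $f(s)-f(0)$. It is thus smooth, or analytic, in $x$ whenever this force is.

\smallskip

\noindent
Theorem \ref{main} is a special case of a statement that covers any time interval $I=[t_0,t_1]\subseteq[0,T]$ and any residual stress, and so applies to unloading too. Let $\Omega(I)$ be the largest open set in which $p(t)=p(t_0)$ for all $t\in I$. Let $d$ be the signed distance from $\partial K$, positive inside $K$, and put $\ts(t)=\sigma(t)-\sigma(t_0)$. We define the \emph{elastic margin} by
\begin{equation}\label{margin}
m_I(x,\rho)=\inf_{t\in I}\ \essinf_{y\in B_\rho(x)}\ d\big(\sigma(t_0,y)+(\ts(t))_{x,\rho}\big),\qquad m_I(x)=\liminf_{\rho\to0}m_I(x,\rho).
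\end{equation}

\begin{thm}\label{general}
Let $(u,\sigma,p)$ be a weak solution of \eqref{P} under Assumption \ref{ass} and $(a_1)$--$(a_2)$. Then $\Sigma$ satisfies the bounds of Theorem \ref{main}, and for every interval $I=[t_0,t_1]\subseteq[0,T]$
\[
\{m_I>0\}\setminus\Sigma\ \subseteq\ \Omega(I)\ \subseteq\ \{m_I\ge0\}.
\]
\end{thm}

\noindent
The literal analogue of the static theorem would say that $\{x:\sigma(t,x)\in\inte K\}$ is open up to a null set. In our setting this is false, even for a body that starts free of stress.

\begin{thm}\label{counter}
Let $n\ge3$ and $q>n$. There are a set $K$ with bounded deviators and a weak solution of \eqref{P}, satisfying Assumption \ref{ass} and $(a_1)$--$(a_2)$ and vanishing at $t=0$, such that $\{x:\sigma(T,x)\in\inte K\}$ does not agree almost everywhere with any open set.
\end{thm}

\noindent
Further examples show that in Theorem \ref{main} one cannot take $q=n$, nor replace the continuity of $\sigma(0)$ by $\sigma(0)\in H^1$, even for the von Mises set. We prove nothing about regularity inside the plastic zone. In particular, we do not know whether the behavior in Theorem \ref{counter} can occur for the von Mises set with smooth data.

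\smallskip

\noindent
The proof of Theorem \ref{general} rests on the decay of the rescaled plastic dissipation
\[
\Psi(x,\rho)=\rho^{-n}\int_I|\dot p(t)|(B_\rho(x))\,dt.
\]
As in the $\mathcal A$-caloric approximation method of Duzaar and Mingione \cite{DM}, we compare the solution with a solution of a linear system with constant coefficients. However, \eqref{P} is rate-independent and has no smoothing in time, so the whole history on $I$ has to be compared at once. We use the evolution that a purely elastic ball would undergo under the same forces and surface tractions. Its stress is controlled by the oscillation of $\ts$ alone, while its velocity differs from $\dot u$ by an amount controlled by $\dot p$ alone. The second fact is proved by duality, in a norm below the Sobolev exponent; estimates of this type were used for linear growth problems by Gmeineder and Kristensen \cite{GK}. The two bounds enter as a product in a Caccioppoli inequality, which is a local form of the energy argument in Melan's shakedown theorem (see \cite{Ko}). This gives a geometric decay of $\Psi$, however large it is at first. A comparable decay, for the density of a zero set, appears in the work of De Philippis, Hirsch and Nahon on Bernoulli problems \cite{DHN}. Once $\Psi$ is small the inequality becomes superlinear, and an iteration in the manner of De Giorgi \cite{DG} shows that $\Psi$ vanishes at a positive radius.

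\smallskip

\noindent
Section \ref{prel} contains notation and known facts. The elastic approximation is constructed in Section \ref{approx}, and the Caccioppoli inequality is proved in Section \ref{cacc}. In Section \ref{poinc} we estimate the size of $\Sigma$. Sections \ref{decay} and \ref{partial} contain the decay estimates and the proofs of Theorems \ref{main} and \ref{general}. The counterexamples are in Section \ref{examples}.

\section{Notation and Preliminary Results}\label{prel}

\noindent
We write $\xi:\zeta$ for the scalar product of $\Sy$, and $a\odot b=\frac12(a\otimes b+b\otimes a)$. Balls whose center is omitted are concentric. For a ball $B$ we denote the mean value of $g$ by $(g)_B$, and we set $\|g\|_{m,B}=(\fint_B|g|^m dx)^{1/m}$. The space of maps $x\mapsto a+Wx$ with $W$ skew-symmetric is denoted by $\mathcal R$. We fix
\[
\ell=\frac{n+q}{2},\qquad\text{so that}\qquad 2\le n<\ell<q<2q-2,
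\]
and we let $\ell'$ be the conjugate exponent. Unless otherwise stated, $C$ depends only on $n$, $q$ and $\A$.

\subsection{Yield sets and bounded deformation}
The signed distance from $\partial K$ is
\[
d(\xi)=\inf_{|\zeta|=1}\big(H(\zeta)-\xi:\zeta\big).
\]
It is concave and $1$-Lipschitz, $K=\{d\ge0\}$, $\inte K=\{d>0\}$, and
\begin{equation}\label{Hd}
H(\zeta)\ge\xi:\zeta+d(\xi)|\zeta|\qquad\text{for all }\xi,\zeta\in\Sy.
\end{equation}
For a measure $\mu$ with values in $\Sy$ we put $H(\mu)=H(d\mu/d|\mu|)\,|\mu|$.

The space $BD(B)$ consists of the maps $v\in L^1(B,\R^n)$ for which $Ev$ belongs to the space $\mathcal M(B,\Sy)$ of finite measures. It embeds into $L^{n/(n-1)}(B,\R^n)$, and
\begin{equation}\label{green}
\int_B\eta:dEv=-\int_Bv\cdot\dive\eta\,dx\qquad\text{if }\eta\in C^1(\overline B,\Sy)\text{ and }\eta\nu=0\text{ on }\partial B,
\end{equation}
where $\nu$ is the outer normal; see \cite[Chapter II]{T}.

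For a weak solution, the derivatives $\dot u(t)\in BD(B)$, $\dot\sigma(t)\in L^2(B,\Sy)$ and $\dot p(t)\in\mathcal M(B,\Sy)$ exist for a.e.\ $t$, the first and the last in the weak$^*$ sense. Their norms are integrable in time, $E\dot u=\A\dot\sigma+\dot p$, and the fundamental theorem of calculus holds; see \cite[Sections 5 and 7]{DDM}. By $(a_2)$ and interpolation, $\sigma\in C^0([0,T];L^q(B,\Sy))$.

From now on $I=[t_0,t_1]$ is fixed. A tilde denotes the increment from time $t_0$, as in $\tilde u(t)=u(t)-u(t_0)$, and
\[
\D(B)=\int_I|\dot p(t)|(B)\,dt.
\]
If $\D(B)=0$, then $B\subseteq\Omega(I)$.

\subsection{Linear elasticity}
The next lemma collects the classical estimates of \cite{ADN} for the operator $\dive\CC E$. Its strong ellipticity, and the complementing condition for the traction problem, follow from Korn's inequality.

\begin{lem}\label{linear}
\begin{itemize}
\item[(a)] Let $h\in H^1(B_R,\R^n)$ solve $-\dive\CC Eh=g$ with $g\in L^q(B_R,\R^n)$, and let $0<r<R$. Then $\|h\|_{W^{2,q}(B_r)}$ is bounded in terms of $r$, $R$, $\|h\|_{H^1(B_R)}$ and $\|g\|_{L^q(B_R)}$, and
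\[
\|Eh\|_{L^\infty(B_r)}\le C(R-r)^{-\frac n2}\|Eh\|_{L^2(B_R)}+C(R-r)^{1-\frac nq}\|g\|_{L^q(B_R)}.
\]
\item[(b)] Let $g\in C^\infty(\overline{B}_1,\R^n)$ be orthogonal to $\mathcal R$ in $L^2(B_1,\R^n)$. There is $\psi\in C^\infty(\overline B_1,\R^n)$ with
\[
-\dive\CC E\psi=g\ \text{ in }B_1,\qquad(\CC E\psi)\nu=0\ \text{ on }\partial B_1,\qquad\|\psi\|_{W^{2,\ell}(B_1)}\le C\|g\|_{L^\ell(B_1)}.
\]
\end{itemize}
\end{lem}

\begin{lem}\label{elastic}
Under the hypotheses of Theorem \ref{general}, the maps $\tilde u(t)$, $t\in I$, are bounded in $W^{2,q}_{loc}(\Omega(I),\R^n)$. The stress increment $\ts$ is continuous on $I\times\Omega(I)$, and it is locally $(1-\frac nq)$-H\"older continuous in $x$, uniformly in $t$.
\end{lem}

\begin{proof}
In $\Omega(I)$ we have $\CC E\tilde u=\ts$ and $-\dive\ts=\tilde f$. By Korn's inequality $\tilde u(t)$ is bounded in $H^1_{loc}(\Omega(I),\R^n)$. Lemma \ref{linear}(a) and Morrey's embedding give the bounds in $x$. Since $\ts$ is also continuous in time with values in $L^2_{loc}$, it is jointly continuous.
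\end{proof}

\section{Elastic approximation}\label{approx}

\noindent
Let $B$ be a ball. We equip $L^2(B,\Sy)$ with the scalar product $\int_B\A\eta:\zeta\,dx$. By Korn's inequality, $\{\CC Eh:h\in H^1(B,\R^n)\}$ is a closed subspace, and we let $P_B$ be the orthogonal projection onto it. Thus
\begin{equation}\label{orth}
\int_B(\eta-P_B\eta):E\psi\,dx=0\qquad\text{for all }\psi\in H^1(B,\R^n).
\end{equation}
In particular $\dive P_B\eta=\dive\eta$. In mechanical terms, $P_B\eta$ is the stress of an elastic ball that carries the same body force and surface traction as $\eta$.

\begin{lem}\label{proj}
Let $\eta\in L^2(B,\Sy)$ and $w=\eta-P_B\eta$.
\begin{itemize}
\item[(a)] In every ball $B'\subseteq B$ we have $P_{B'}\eta-P_B\eta=P_{B'}w$ and $\eta-P_{B'}\eta=w-P_{B'}w$.
\item[(b)] If $B=B_1$, then
\[
\|P_B\eta-(\eta)_B\|_{L^\infty(B_{7/8})}+\|w\|_{L^2(B)}+\|w\|_{L^q(B_{7/8})}\le c_1\big(\|\eta-(\eta)_B\|_{q,B}+\|\dive\eta\|_{q,B}\big),
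\]
where $c_1$ depends only on $n,q,\A$.
\end{itemize}
\end{lem}

\begin{proof}
The restriction of $P_B\eta$ to $B'$ lies in the range of $P_{B'}$, which gives (a). Constant matrices lie in the range of $P_B$, so $P_B\eta-(\eta)_B=P_B(\eta-(\eta)_B)$. This field has the form $\CC Eh$, its divergence is $\dive\eta$, and its $L^2$ norm is at most $C\|\eta-(\eta)_B\|_{2,B}$. Lemma \ref{linear}(a) bounds it in $L^\infty(B_{7/8})$. The bounds for $w$ follow from $w=(\eta-(\eta)_B)-(P_B\eta-(\eta)_B)$.
\end{proof}

\noindent
The corresponding displacement is close to the given one whenever the plastic strain is small. It is important that the stress does not appear in this estimate.

\begin{thm}[Elastic Approximation]\label{approxthm}
Let $B=B_R$, and let $v\in BD(B)$ satisfy $Ev=\A\eta+\mu$, with $\eta\in L^2(B,\Sy)$ and $\mu\in\mathcal M(B,\Sy)$. Then there is $h\in H^1(B,\R^n)$ such that
\[
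\CC Eh=P_B\eta\qquad\text{and}\qquad\|v-h\|_{L^{\ell'}(B)}\le CR^{1-\frac n\ell}|\mu|(B).
\]
\end{thm}

\begin{proof}
By scaling we may take $R=1$. The condition $\CC Eh=P_B\eta$ determines $h$ up to an element of $\mathcal R$. We choose it so that $z=v-h$ satisfies $\int_Bz\cdot r\,dx=0$ for all $r\in\mathcal R$. Note that
\[
Ez=\A(\eta-P_B\eta)+\mu.
\]
Let $g\in C^\infty(\overline B,\R^n)$, and let $g_0$ be $g$ minus its $L^2$ projection onto $\mathcal R$. Then $\|g_0\|_{L^\ell(B)}\le C\|g\|_{L^\ell(B)}$. Let $\psi$ be given by Lemma \ref{linear}(b) for $g_0$. By \eqref{green} and \eqref{orth},
\[
\int_Bz\cdot g\,dx=\int_Bz\cdot g_0\,dx=\int_BE\psi:(\eta-P_B\eta)\,dx+\int_B\CC E\psi:d\mu=\int_B\CC E\psi:d\mu.
\]
Since $\ell>n$, we have $\|E\psi\|_{L^\infty(B)}\le C\|\psi\|_{W^{2,\ell}(B)}\le C\|g\|_{L^\ell(B)}$. The claim follows by duality.
\end{proof}

\section{Caccioppoli inequality}\label{cacc}

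\noindent
In Sections \ref{cacc}--\ref{partial}, $(u,\sigma,p)$ is a weak solution under Assumption \ref{ass} and $(a_1)$--$(a_2)$. For a ball $B\Subset\Omega$ and $t\in I$ we set
\begin{equation}\label{trial}
\tau_B(t)=\sigma(t_0)+P_B\ts(t),\qquad w_B(t)=\sigma(t)-\tau_B(t)=\ts(t)-P_B\ts(t).
\end{equation}
The map $w_B$ is absolutely continuous with values in $L^2(B,\Sy)$, and
\begin{equation}\label{wprop}
w_B(t_0)=0,\qquad\dot w_B=\dot\sigma-P_B\dot\sigma,\qquad\dive w_B=0,\qquad-\dive\tau_B=f.
\end{equation}
By $(a_1)$, $(a_2)$ and Lemma \ref{linear}(a), both $\tau_B(t)$ and $w_B(t)$ are bounded in $L^q_{loc}(B,\Sy)$, uniformly in $t$.

\begin{thm}\label{caccthm}
Let $B=B_R\Subset\Omega$, $0<r<r'<R$ and $\delta>0$. Suppose that $d(\tau_B(t))\ge\delta$ a.e.\ in $B_{r'}$, for every $t\in I$. Then
\[
\sup_{t\in I}\int_{B_r}\A w_B:w_B\,dx+\delta\,\D(B_r)\le\frac{c_2R^{1-\frac n\ell}}{r'-r}\ \sup_{t\in I}\|w_B(t)\|_{L^\ell(B_{r'})}\ \D(B_R),
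\]
where $c_2$ depends only on $n,q,\A$.
\end{thm}

\begin{proof}
Write $\tau=\tau_B$ and $w=w_B$. Take $\phi\in C^\infty_c(B_{r'})$ with $0\le\phi\le1$, $\phi=1$ in $B_r$ and $|D\phi|\le2/(r'-r)$. Fix $t\in I$ at which the time derivatives exist and \eqref{flow} holds.

Let $\tau_\e$ and $f_\e$ be mollifications in $x$. As $d$ is concave, $d(\tau_\e)\ge\delta$ on the support of $\phi$ for small $\e$. From \eqref{Hd} and $\dot p=E\dot u-\A\dot\sigma$ we get
\begin{align*}
\int\phi\,dH(\dot p)-\delta\int\phi\,d|\dot p|&\ge\int\phi\,\tau_\e:d\dot p\\
&=\int\big(\phi\,f_\e\cdot\dot u-\phi\,\tau_\e:\A\dot\sigma-\tau_\e:(\dot u\odot D\phi)\big)\,dx.
\end{align*}
On the support of $\phi$ we have $\tau_\e\to\tau$ and $f_\e\to f$ in $L^q$, while $\dot u\in L^{n/(n-1)}$ and $\dot\sigma\in L^2$. We may therefore let $\e\to0$. Comparing the result with \eqref{flow}, we obtain
\begin{equation}\label{c1}
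\delta\int\phi\,d|\dot p|+\int\phi\,w:\A\dot\sigma\,dx\le-\int w:(\dot u\odot D\phi)\,dx.
\end{equation}

Let $h$ be given by Theorem \ref{approxthm} for $v=\dot u(t)$, $\eta=\dot\sigma(t)$ and $\mu=\dot p(t)$. By \eqref{wprop}, $\A\dot\sigma=\A\dot w+Eh$. By \eqref{orth} with $\psi=\phi h$,
\[
\int\phi\,w:Eh\,dx=-\int w:(h\odot D\phi)\,dx.
\]
Hence \eqref{c1} becomes
\begin{align*}
\delta\int\phi\,d|\dot p|+\frac12\frac{d}{dt}\int\phi\,\A w:w\,dx&\le-\int w:\big((\dot u-h)\odot D\phi\big)\,dx\\
&\le\frac{CR^{1-\frac n\ell}}{r'-r}\,\|w(t)\|_{L^\ell(B_{r'})}\,|\dot p(t)|(B_R).
\end{align*}
The inequality between the outer terms holds for a.e.\ $t\in I$ and does not involve $h$. We integrate it from $t_0$ to an arbitrary time in $I$ and use $w(t_0)=0$ to conclude.
\end{proof}

\section{Poincar\'e type inequalities}\label{poinc}

\noindent
We now control the oscillation of the stress, uniformly in time. The first inequality is the standard bound for the pressure in terms of the deviator.

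\begin{lem}\label{pressure}
Let $B=B_\rho$ and $2\le m<\infty$. If $\eta\in L^2(B,\Sy)$, $\eta_D\in L^m(B,\Sy)$ and $\dive\eta\in L^q(B,\R^n)$, then
\[
\|\eta-(\eta)_B\|_{m,B}\le C(n,m,q)\big(\|\eta_D-(\eta_D)_B\|_{m,B}+\rho\,\|\dive\eta\|_{q,B}\big).
\]
In particular, $(a_1)$ implies $(a_2)$ if $K$ has bounded deviators.
\end{lem}

\begin{proof}
We may assume $\rho=1$ and $(\eta)_B=0$. Write $\eta=\eta_D+\pi\,\mathrm{Id}$. If $g\in C^\infty_c(B)$ has mean value zero, Bogovski\u{\i}'s operator \cite[Section III.3]{Gal} gives $\psi\in C^\infty_c(B,\R^n)$ with $\dive\psi=g$ and $\|D\psi\|_{L^{m'}}\le C\|g\|_{L^{m'}}$. Since $q>n$, also $\|\psi\|_{L^{q'}}\le C\|D\psi\|_{L^1}$. Therefore
\[
\Big|\int_B\pi g\,dx\Big|=\Big|\int_B(\eta_D:E\psi+\dive\eta\cdot\psi)\,dx\Big|\le C\big(\|\eta_D\|_{L^m}+\|\dive\eta\|_{L^q}\big)\|g\|_{L^{m'}}.
\]
As $(\pi)_B=0$, this bounds $\|\pi\|_{L^m}$.
\end{proof}

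\noindent
We use the representative $\hs(t,x)=\int_0^t\dot\sigma(s,x)\,ds$. For a.e.\ $x$ it is defined for all $t$ and absolutely continuous in $t$.

\begin{lem}\label{lebesgue}
We have $|\Sigma|=0$. For a.e.\ $x\in\Omega$, $(\hs(t))_{x,\rho}\to\hs(t,x)$ as $\rho\to0$, uniformly for $t\in[0,T]$.
\end{lem}

\begin{proof}
Let $X=C^0([0,T],\Sy)$ and $S(x)=\hs(\cdot,x)$. The map $S:\Omega\to X$ is strongly measurable, because $X$ is separable and every $\hs(t,\cdot)$ is measurable. For a ball $U\Subset\Omega$, hypothesis $(a_2)$ gives
\[
\int_U\|S\|_X^q\,dx\le q\int_0^T\!\!\int_U|\hs|^{q-1}|\dot\sigma|\,dx\,dt\le q\sup_t\|\hs(t)\|_{L^{2q-2}(U)}^{q-1}\int_0^T\|\dot\sigma\|_{L^2(U)}\,dt<\infty.
\]
By Lebesgue's theorem for $X$-valued maps, $\fint_{B_\rho(x)}\|S(y)-S(x)\|_X^q\,dy\to0$ for a.e.\ $x$. Both assertions follow.
\end{proof}

\begin{thm}\label{hausdorff}
Suppose that \eqref{H1} holds, and let $U\Subset\Omega$ be a ball. There is $G\in L^1(U)$ such that
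\begin{equation}\label{pt}
\sup_{0\le t\le T}\fint_{B_\rho(x)}|\hs(t)-(\hs(t))_{x,\rho}|^2\,dy\le C\rho^{1-n}\int_{B_\rho(x)}G\,dy\qquad\text{whenever }B_\rho(x)\subseteq U.
\end{equation}
If in addition $K$ has bounded deviators, then $\mathcal H^{n-1}(\Sigma)=0$.
\end{thm}

\begin{proof}
Let $\lambda(t)=1+\|\dot\sigma(t)\|_{L^2(U)}$, which is integrable, and set
\[
G=\int_0^T\big(\lambda|D\hs|^2+\lambda^{-1}|\dot\sigma|^2\big)\,dt.
\]
Since $\sigma$ is continuous in time with values in $L^2(U,\Sy)$, the $H^1$ bound in \eqref{H1} holds at every time, including $t=0$. Hence $G\in L^1(U)$. For $B=B_\rho(x)$ and a.e.\ $t$, Poincar\'e's inequality gives
\[
\frac{d}{dt}\int_B|\hs-(\hs)_B|^2dy=2\int_B(\hs-(\hs)_B):\dot\sigma\,dy\le C\rho\int_B\big(\lambda|D\hs|^2+\lambda^{-1}|\dot\sigma|^2\big)\,dy.
\]
As $\hs(0)=0$, integration in time proves \eqref{pt}.

The right-hand side of \eqref{pt} tends to $0$ with $\rho$ for $\mathcal H^{n-1}$-a.e.\ $x\in U$, see \cite[Section 2.4.3]{EG}. If $\hs_D$ is bounded, then at such a point $\sup_t\|\hs_D-(\hs_D)_B\|_{q,B}\to0$ as well. By $(a_1)$, $\rho\sup_t\|\dive\hs\|_{q,B}=O(\rho^{1-n/q})$. Lemma \ref{pressure} with $m=q$ shows that $x\notin\Sigma$.
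\end{proof}

\section{Decay Estimates}\label{decay}

\noindent
For $B_\rho(x)\Subset\Omega$ we consider, besides the margin \eqref{margin}, the quantities
\[
\Phi(x,\rho)=\sup_{t\in I}\Big(\|\ts(t)-(\ts(t))_{x,\rho}\|_{q,B_\rho(x)}+\rho\,\|\tilde f(t)\|_{q,B_\rho(x)}\Big),\qquad\Psi(x,\rho)=\rho^{-n}\D(B_\rho(x)).
\]
The maps $\rho^{-1}u(t,x+\rho y)$ and $\sigma(t,x+\rho y)$ define a weak solution with force $\rho f(t,x+\rho y)$. This rescaling preserves $m_I$, $\Phi$ and $\Psi$, so in the next two proofs we take $x=0$ and $\rho=1$.

\begin{lem}[Decay Estimate]\label{dec}
For every $\delta\in(0,1]$ there is $\e_1=\e_1(n,q,\A,\delta)>0$ with the following property. If $m_I(x,\rho)\ge2\delta$ and $\Phi(x,\rho)\le\e_1$, then
\[
\Psi(x,\rho/2)\le\tfrac12\Psi(x,\rho).
\]
\end{lem}

\begin{proof}
Let $B=B_1$ and $c_1\e_1\le\delta$. By Lemma \ref{proj}(b), $\tau_B(t)$ differs from $\sigma(t_0)+(\ts(t))_B$ by at most $\delta$ in $B_{7/8}$. Since $d$ is $1$-Lipschitz, $d(\tau_B(t))\ge\delta$ a.e.\ there. The same lemma gives $\|w_B(t)\|_{L^\ell(B_{7/8})}\le C\e_1$. Theorem \ref{caccthm} with $r=\frac12$ and $r'=\frac78$ yields
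\[
\D(B_{1/2})\le C\delta^{-1}\e_1\,\D(B_1).
\]
It suffices to require also that $C\delta^{-1}\e_1\le2^{-n-1}$.
\end{proof}

\begin{lem}[Vanishing of the Dissipation]\label{van}
For every $\delta\in(0,1]$ there is $\e_2=\e_2(n,q,\A,\delta)\in(0,1]$ with the following property. If $m_I(x,\rho)\ge2\delta$, $\Phi(x,\rho)\le\e_2$ and $\Psi(x,\rho)\le\e_2$, then
\[
\D(B_{\rho/2}(x))=0.
\]
\end{lem}

\begin{proof}
For $k\ge0$ let $R_k=\frac12+2^{-k-1}$ and $R_k'=\frac12(R_k+R_{k+1})$. Then $R_0=1$, $R_0'=\frac78$, and
\[
R_k-R_k'=R_k'-R_{k+1}=2^{-k-3}.
\]
Let $P_k$, $\tau_k$ and $w_k$ be the projection and the fields \eqref{trial} for the ball $B_{R_k}$. Define
\[
Z_k=\sup_{t\in I}\int_{B_{R_k}}\A w_k:w_k\,dx+\D(B_{R_k}),\qquad\omega_k=\sup_{t\in I}\big\|P_k\ts(t)-(\ts(t))_{B_1}\big\|_{L^\infty(B_{R_k'})}.
\]
By Lemma \ref{proj}(b),
\begin{equation}\label{start}
\omega_0\le c_1\e_2\qquad\text{and}\qquad Z_0\le C\e_2.
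\end{equation}

We first estimate the change of the comparison stress from one ball to the next. By Lemma \ref{proj}(a), $P_{k+1}\ts-P_k\ts=P_{k+1}w_k$ in $B_{R_{k+1}}$. This field has the form $\CC Eh$, it is divergence free because $w_k$ is, and its $L^2$ norm is at most $CZ_k^{1/2}$. Lemma \ref{linear}(a) with $g=0$ gives
\begin{equation}\label{omega}
\omega_{k+1}\le\omega_k+C\,2^{kn/2}Z_k^{1/2}.
\end{equation}
Moreover $w_{k+1}=w_k-P_{k+1}w_k$ and $P_{k+1}$ is an orthogonal projection, so
\begin{equation}\label{mono}
\int_{B_{R_{k+1}}}\A w_{k+1}:w_{k+1}\,dx\le\int_{B_{R_{k+1}}}\A w_k:w_k\,dx.
\end{equation}

Next, suppose that $\omega_k\le\delta$ for some $k$. Since $m_I(0,1)\ge2\delta$, we then have $d(\tau_k(t))\ge\delta$ a.e.\ in $B_{R'_k}$ for all $t\in I$. Also
\[
\|w_k(t)\|_{L^q(B_{R_k'})}\le C\big(\Phi(0,1)+\omega_k\big)\le C.
\]
Define $\gamma\in(0,\frac12)$ by $\frac1\ell=\gamma+\frac{1-2\gamma}{q}$. Interpolation between $L^2$ and $L^q$ gives $\|w_k(t)\|_{L^\ell(B_{R'_k})}\le CZ_k^\gamma$. We apply Theorem \ref{caccthm} with the radii $R_{k+1}<R_k'<R_k$ and use \eqref{mono}. This proves that
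\begin{equation}\label{rec}
\omega_k\le\delta\qquad\Longrightarrow\qquad Z_{k+1}\le C\delta^{-1}2^kZ_k^{1+\gamma}.
\end{equation}

Let $b=\max\{2^{1/\gamma},2^{n+2}\}$. We claim that $Z_k\le b^{-k}Z_0$ for all $k$, provided that $\e_2$ is small enough. Assume this for the indices $0,\dots,k$. By \eqref{start} and \eqref{omega},
\[
\omega_k\le c_1\e_2+CZ_0^{1/2}\sum_{i\ge0}2^{-i}\le C\e_2^{1/2}.
\]
If $C\e_2^{1/2}\le\delta$, then \eqref{rec} and $b^\gamma\ge2$ give
\[
Z_{k+1}\le C\delta^{-1}Z_0^\gamma\,b^{-k}Z_0\le C\delta^{-1}\e_2^\gamma\,b^{-k}Z_0.
\]
The right-hand side is at most $b^{-k-1}Z_0$ if $C\delta^{-1}\e_2^\gamma\le b^{-1}$. Neither condition on $\e_2$ depends on $k$, so the claim follows by induction. Finally, $\D(B_{1/2})\le Z_k\to0$.
\end{proof}

\noindent
The two lemmas combine as follows.

\begin{lem}[Iteration]\label{iter}
Let $\delta\in(0,1]$ and $\e_0=\min\{\e_1,\e_2\}$. Let $k\ge0$ be an integer such that $\Psi(x,\rho)\le2^k\e_0$ and
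\[
m_I(x,2^{-i}\rho)\ge2\delta,\qquad\Phi(x,2^{-i}\rho)\le\e_0\qquad\text{for }i=0,\dots,k.
\]
Then $B_{2^{-k-1}\rho}(x)\subseteq\Omega(I)$.
\end{lem}

\begin{proof}
Applying Lemma \ref{dec} $k$ times, we get $\Psi(x,2^{-k}\rho)\le\e_0$. Lemma \ref{van} then applies at the radius $2^{-k}\rho$.
\end{proof}

\section{Partial regularity}\label{partial}

\begin{proof}[Proof of Theorem \ref{general}]
The bounds on $\Sigma$ are contained in Lemma \ref{lebesgue} and Theorem \ref{hausdorff}.

Let $x\notin\Sigma$ satisfy $m_I(x)>0$, and choose $\delta\in(0,1]$ with $2\delta<m_I(x)$. Since $\ts(t)=\hs(t)-\hs(t_0)$, the first term of $\Phi(x,\rho)$ tends to $0$ with $\rho$, uniformly in $t$. The second is $O(\rho^{1-n/q})$ by $(a_1)$. Hence there is $\rho_0>0$ such that
\[
m_I(x,\rho)\ge2\delta\qquad\text{and}\qquad\Phi(x,\rho)\le\e_0\qquad\text{for all }\rho\le\rho_0.
\]
As $\Psi(x,\rho_0)$ is finite, Lemma \ref{iter} applies for large $k$. Thus $x\in\Omega(I)$.

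Conversely, let $x\in\Omega(I)$. By Lemma \ref{elastic} there is $L$ such that $|\ts(t,y)-(\ts(t))_{x,\rho}|\le L\rho^{1-n/q}$ for all small $\rho$, all $y\in B_\rho(x)$ and all $t\in I$. Since $d(\sigma(t_0)+\ts(t))\ge0$ a.e., we get $m_I(x,\rho)\ge-L\rho^{1-n/q}$. Therefore $m_I(x)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I=[0,t]$. By Lemma \ref{elastic} and the continuity of $\sigma(0)$, the stress has a continuous representative on $I\times\Omega(I)$. Using this representative, we define
\[
\Omega_t=\{x\in\Omega(I):\ \sigma(s,x)\in\inte K\text{ for all }s\in I\}.
\]
This set is open, it is disjoint from $\mathcal Y_t$, and the solution has the stated regularity in it.

The mean values of $\sigma(s)$ lie in $K$, where $d=\dist(\cdot,\partial K)$. Moreover
\[
\Big|m_I(x,\rho)-\min_{s\in I}d\big((\sigma(s))_{x,\rho}\big)\Big|\le\operatorname*{osc}_{B_\rho(x)}\sigma(0).
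\]
Hence $\{m_I>0\}=\Omega\setminus\mathcal Y_t$. If $x\notin\Sigma\cup\mathcal Y_t$, then $x\in\Omega(I)$ by Theorem \ref{general}, and by continuity $\min_{s\in I}d(\sigma(s,x))=m_I(x)>0$. We have proved that
\[
\Omega\setminus(\Sigma\cup\mathcal Y_t)\subseteq\Omega_t\subseteq\Omega\setminus\mathcal Y_t.
\]
By Lemma \ref{lebesgue}, $\Sigma$ is a null set and $\Omega\setminus\mathcal Y_t$ agrees a.e.\ with $\mathcal E_t$. Therefore $|\Omega_t\,\triangle\,\mathcal E_t|=0$.

It remains to prove openness in space and time. The open sets $\Omega_t$ decrease with $t$, so it suffices to show that every $x\in\Omega_t$, $t<T$, belongs to $\Omega_{t'}$ for some $t'>t$. Choose $\delta\in(0,1]$ with $3\delta<d(\sigma(t,x))$. Then choose $\rho$ so small that
\[
B_\rho(x)\Subset\Omega_t,\qquad d(\sigma(t))\ge3\delta\ \text{ in }B_\rho(x),\qquad\rho\sup_s\|f(s)\|_{q,B_\rho(x)}\le\e_2/4.
\]
The stress is continuous in time with values in $L^q(B_\rho(x),\Sy)$, and $|\dot p|(B_\rho(x))$ is integrable. Hence the hypotheses of Lemma \ref{van} hold for the interval $[t,t']$ if $t'$ is close to $t$. It follows that $B_{\rho/2}(x)\subseteq\Omega([0,t'])$. By Lemma \ref{elastic}, $\sigma(\cdot,x)$ is continuous on $[0,t']$, and so $x\in\Omega_{t'}$ after moving $t'$ closer to $t$.
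\end{proof}

\noindent
Lemma \ref{iter} involves only finitely many radii. As a result, the absence of plastic flow persists under small perturbations.

\begin{cor}
In the setting of Theorem \ref{main}, let $(u_j,\sigma_j,p_j)$ be weak solutions with the same $\A$ and $K$ and with forces $f_j$, satisfying $(a_1)$--$(a_2)$ uniformly in $j$. Suppose that for every ball $B\Subset\Omega$
\[
\sup_j\int_0^T|\dot p_j|(B)\,ds<\infty,\qquad\|\sigma_j(0)-\sigma(0)\|_{L^\infty(B)}+\sup_s\|\sigma_j(s)-\sigma(s)\|_{L^2(B)}\to0.
\]
Let $U\Subset\Omega_t$ be open. Then, for all large $j$, $p_j(s)=p_j(0)$ in $U$ for every $s\le t$.
\end{cor}

\begin{proof}
Let $I=[0,t]$ and $x\in\overline U$, and mark by an index $j$ the quantities of the $j$-th solution. Since $\sigma$ is continuous on $I\times\Omega_t$ with values in $\inte K$, we can choose $\delta$ and then $\rho_0$ such that, for all $\rho\le\rho_0$, $s\in I$ and $j$,
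\[
m_I(x,\rho)\ge3\delta,\qquad\|\ts(s)-(\ts(s))_{x,\rho}\|_{q,B_\rho(x)}+\rho\,\|\tilde f_j(s)\|_{q,B_\rho(x)}\le\e_0/2.
\]
Fix $k$ with $\sup_j\Psi_j(x,\rho_0)\le2^k\e_0$. By interpolation, $\sigma_j\to\sigma$ in $C^0([0,T];L^q(B_{\rho_0}(x),\Sy))$. Hence Lemma \ref{iter} applies to the $j$-th solution with this $k$, for all large $j$. We conclude by covering $\overline U$ with finitely many of the balls $B_{2^{-k-1}\rho_0}(x)$.
\end{proof}

\section{Counterexamples}\label{examples}

\noindent
Throughout this section $\A$ is the identity. We will use the following observation. If $\sigma$ is bounded, $\dive\sigma\in L^q$ and $\dot u\in W^{1,1}$, then mollifying $\sigma$ shows that the right-hand side of \eqref{flow} equals $\int\phi\,\sigma:\dot p\,dx$. In this case \eqref{flow} reduces to the pointwise condition $\sigma:\dot p=H(\dot p)$.

\begin{proof}[Proof of Theorem \ref{counter}]
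Let $\Omega=(0,1)^n$, $T=3$ and $M=2q$. The matrices
\[
N_1=\sqrt2\,e_1\odot e_2,\qquad N_2=\sqrt2\,e_3\odot e_2,\qquad N_3=\sqrt2\,e_1\odot e_3
\]
are orthonormal and trace free. For $\vartheta\in[0,1]$ let $Z(\vartheta)=(1-\vartheta^M)N_1+\vartheta N_2+\vartheta^MN_3$, and define
\[
K=\big\{\xi\in\Sy:\ |\xi_D|\le4,\quad\xi:N_3\ge-1,\quad\xi:Z(\vartheta)\le1\text{ for all }\vartheta\in[0,1]\big\}.
\]
This set satisfies Assumption \ref{ass} and has bounded deviators. For $0<\theta\le\frac12$ put
\[
A=N_1+N_3,\qquad A_\theta=\frac{N_1+M\theta^{M-1}N_2}{1+(M-1)\theta^M}.
\]
Then $A:Z(\vartheta)=1$ for all $\vartheta$. By Young's inequality $A_\theta:Z(\vartheta)\le1$, with equality for $\vartheta=\theta$. Also $|A_\theta|\le\sqrt2$ and $|A_\theta-N_1|\le2M\theta^{M-1}$. It follows that $0$, $A$, $A_\theta$ and $A_\theta-A$ all belong to $K$, and that $H(Z(\theta))=1$.

Choose pairwise disjoint closed intervals $J_j\subset(0,1)$, $j\ge1$, with dense union and with lengths $r_j=\theta_j^{M+1}$, where $0<\theta_j\le2^{-j}$. For instance, center $J_j$ at the first point, in an enumeration of $\mathbb Q\cap(0,1)$, that is not yet covered. The set $F=(0,1)\setminus\bigcup_jJ_j$ has positive measure, and every neighborhood of a point of $F$ contains some $J_j$. Let $\chi_j$ be smooth and supported in $J_j$, with $0\le\chi_j\le1$, $|\chi_j'|\le8/r_j$, and $\chi_j=1$ on the middle half of $J_j$. Define
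\[
S(x)=\sum_j\chi_j(x_2)(A_{\theta_j}-A),\qquad Q(x)=\sum_j\chi_j(x_2)\,\theta_j^{-M}Z(\theta_j).
\]
The field $S$ is bounded, and $\|Q\|_{L^1(\Omega)}\le2\sum_j\theta_j<\infty$. Since $N_3e_2=0$,
\[
\dive S=\sum_j\chi_j'(x_2)(A_{\theta_j}-N_1)e_2,\qquad\int_\Omega|\dive S|^q\,dx\le C\sum_j\theta_j^{M+1-2q}<\infty.
\]
With $\alpha(t)=\min\{t,1,3-t\}$ and $\beta(t)=\min\{(t-1)_+,1\}$, we set
\[
\sigma=\alpha A+\beta S,\qquad p=\beta Q,\qquad f=-\beta\dive S.
\]

We check that this is a weak solution. At each point, $\sigma$ moves linearly in time through the values $0$, $A$, $A+S$ and $S$, which lie in $K$. Since $(S+Q):N_3=0$, we can write $\sigma+p=g_1N_1+g_2N_2+\alpha N_3$, where $g_1,g_2$ depend only on $(t,x_2)$. Hence $\sigma+p=Eu$ for
\[
u=\sqrt2\Big(\alpha x_3+\int_0^{x_2}g_1\Big)e_1+\sqrt2\Big(\int_0^{x_2}g_2\Big)e_3,
\]
which is Lipschitz in time with values in $W^{1,1}(\Omega,\R^n)$. The rate $\dot p$ vanishes unless $1<t<2$ and $x_2\in J_j$ for some $j$. There it is a nonnegative multiple of $Z(\theta_j)$, and $\sigma$ lies on the segment from $A$ to $A_{\theta_j}$. So $\sigma:Z(\theta_j)=1=H(Z(\theta_j))$, and \eqref{flow} holds.

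At the final time $\sigma(3)=S$. This is $0\in\inte K$ where $x_2\in F$. It lies on $\partial K$ where $\chi_j(x_2)=1$, because $S:N_3=-1$ there. An open set that agrees a.e.\ with $\{\sigma(3)\in\inte K\}$ would contain a point with $x_2\in F$. It would then meet some slab $\{\chi_j(x_2)=1\}$ in a set of positive measure, which is a contradiction.
\end{proof}

\noindent
In the remaining examples $K=\{|\xi_D|\le1\}$ and $\Omega$ is the unit ball. We use the following special case of the existence theorem in \cite[Sections 4--6]{DDM}, for zero Dirichlet data. Let $f(t)=tf_0$, where $f_0=-\dive\varrho\in L^n(\Omega,\R^n)$ for some $\varrho\in L^\infty(\Omega,\Sy)$. Let $u_0\in H^1_0(\Omega,\R^n)$ and $\sigma_0\in L^2(\Omega,K)$ satisfy $\dive\sigma_0=0$ and $\dive u_0=\tr\sigma_0$. If $T$ is small, then the uniform safe load condition holds, and there is a weak solution with initial value $(u_0,\sigma_0,Eu_0-\sigma_0)$.

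\begin{ex}[The exponent $q=n$]
Let $\chi\in C_c^\infty(B_{1/4}(0))$ be nonnegative and equal to $1$ near $0$, and let
\[
h_0(x)=\chi(x)\,x_2\log\log(1/|x|)\,e_1.
\]
Then $h_0\in W^{2,n}(\R^n,\R^n)$, and $(Eh_0)_{12}$ is bounded from below and tends to $+\infty$ at $0$. Let $(y_j)$ be dense in $\Omega$ and put $h=\sum_j2^{-j}h_0(\cdot-y_j)$. The function $(Eh)_{12}$ is essentially unbounded in every ball of $\Omega$.

Set $f_0=-\dive Eh\in L^n$. A bounded field $\varrho$ exists by the Hahn--Banach theorem and the inequality $\|\psi\|_{L^{n/(n-1)}}\le C\|E\psi\|_{L^1}$, valid for $\psi\in C_c^\infty(\Omega,\R^n)$. Consider a solution with zero initial value, and let $t>0$. In any ball contained in $\Omega([0,t])$, the map $u(t)-th$ would solve the homogeneous system of elasticity and would be smooth. Then $\sigma_{12}(t)$ would be unbounded, contrary to $\sigma\in K$. Thus $\Omega([0,t])=\emptyset$ for every $t>0$. On the other hand $|\mathcal E_t|\to|\Omega|$ as $t\to0$, because $\sigma(\cdot,x)$ is continuous for a.e.\ $x$.
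\end{ex}

\begin{ex}[Initial stress in $H^1$]
Let $n\ge3$, and let $\varphi\in C_c^\infty(B_1(0))$ be odd and not identically zero. Define a symmetric field $b$ by $b_{11}=\partial_{22}\varphi$, $b_{22}=\partial_{11}\varphi$, $b_{12}=b_{21}=-\partial_{12}\varphi$, all other entries being zero. It is odd and divergence free, and we normalize it so that $\max|b_D|=1$. Then $b_D$ takes two values $\pm\xi$ with $|\xi|=1$.

Choose disjoint closed balls $\overline B_{r_j}(y_j)\subset\Omega$ with dense union and $\sum_jr_j^{n-2}<1$. Their complement $F$ in $\Omega$ has positive measure. The field
\[
\sigma_0=\sum_jb\Big(\frac{\cdot-y_j}{r_j}\Big)
\]
belongs to $H^1_0(\Omega,\Sy)$, takes values in $K$, is divergence free and has mean value zero. Take $u_0\in H_0^1(\Omega,\R^n)$ with $\dive u_0=\tr\sigma_0$, and consider a solution with $f_0=x_1e_2$. Since $\sigma_0=0$ on $F$, we have $|F\cap\mathcal E_t|>0$ for small $t>0$.

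However, $|F\cap\Omega([0,t])|=0$ for every $t>0$. Otherwise there is a ball $B\subseteq\Omega([0,t])$ with $|B\cap F|>0$. In $B$ the field $\hs(t)$ is analytic, because it is the stress of an elastic solution with polynomial force. Every $y\in B\cap F$ is a limit of balls $B_{r_j}(y_j)$, so $\sigma(t)\in K$ forces $|\hs_D(t,y)\pm\xi|\le1$. This means that $\hs_D(t,y)=0$. By analyticity $\hs_D(t)=0$ in $B$. Then $tx_1e_2=-\dive\hs(t)$ is a gradient in $B$, which is false.
\end{ex}

\begin{ex}[Zero margin]
Let $F\subset(-1,1)$ be compact and nowhere dense, with positive measure. Write $(e_1\otimes e_1)_D=cN$ with $c>0$ and $|N|=1$. For $0\le t\le1$ put $a=t(1+\dist(x_1,F))$ and
\[
u=\Big(c^{-1}\int_0^{x_1}a\Big)e_1,\qquad p=(a-1)_+N,\qquad\sigma=Eu-p.
\]
The stress is Lipschitz and $\sigma_D=\min\{a,1\}N$, so this is a weak solution with bounded force. The plastic strain vanishes at all times on $\{x_1\in F\}$, which has positive measure. Yet $\Omega([0,1])=\emptyset$, and $m_{[0,1]}=0$ everywhere. Thus the condition $m_I>0$ in Theorem \ref{general} cannot be weakened to $m_I\ge0$, even at points where no plastic strain is produced.
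\end{ex}

\end{document}
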